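\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{againMain}{Theorem~\ref{thm:main}}
\newtheorem*{againEdge}{Theorem~\ref{thm:edge}}
\newtheorem*{againShell}{Theorem~\ref{thm:shell}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{discussion}[thm]{Discussion}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\gap}{gap}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title[Arithmetic Rank of Decomposable and Shellable Complexes]
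{Arithmetic Rank of Edge Ideals and of Vertex Decomposable and Shellable
Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the arithmetic rank of the Stanley-Reisner ideal of a vertex
decomposable complex equals the projective dimension of its quotient, over
any field. The same equality is proved for the edge ideals of very
well-covered graphs, sequentially Cohen-Macaulay bipartite graphs and
chordal graphs. Over an infinite field, we also prove it for every shellable
complex whose number of vertices is at least twice the Krull dimension plus
three.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $V$ be a set of $n$ indeterminates over a field $\Bbbk$, and let $I$ be
a square-free monomial ideal of $R = \Bbbk[V]$, for instance the edge ideal
of a graph on $V$. The \emph{arithmetic rank} $\ara I$ is the least number
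of generators of an ideal with radical $I$. Write $\bight I$ for the largest
height of a minimal prime of $I$. Then
\begin{equation}
\label{eqn:lower}
\height I \leq \bight I \leq \pd R/I \leq \ara I,
\end{equation}
the last inequality being due to G.~Lyubeznik~\cite[Proposition~3]{Lyu88}.
It can be strict, even for Cohen-Macaulay ideals, as Z.~Yan~\cite{Yan00}
showed. This paper is about conditions under which it is an equality.

M.~Kummini~\cite[Theorem~1.3]{Kum09} proved the equality for unmixed
bipartite graphs whose associated poset embeds in $\mathbb N^2$, and reduced
the general unmixed bipartite case to the Cohen-Macaulay one. M.~Barile and
A.~Macchia~\cite{BM16} then proved it for Cohen-Macaulay graphs of height
$n/2$ without isolated vertices. These two results together settle all
unmixed bipartite graphs. The equality is also known for forests
\cite{KT13}, fully whiskered graphs~\cite{Mac13}, Cohen-Macaulay chordal
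graphs~\cite{BMc}, ideals with a $2$-linear resolution~\cite{Mor07, BT10},
Cohen-Macaulay ideals of height two~\cite{Kim09} and the Stanley-Reisner
ideals of polygons~\cite{BT11}.

Our main result is an upper bound for every square-free monomial ideal. For
a simplicial complex $\Delta$, define $\vd \Delta$ recursively. If $\Delta$
is the simplex on a (possibly empty) set $F$, then $\vd \Delta = |F|$.
Otherwise
\[
\vd \Delta = \max_{x} \, \min\{\vd \del_\Delta(x),\; 1 + \vd \lk_\Delta(x)\},
\]
where $x$ runs over the vertices of $\Delta$, and $\del$ and $\lk$ denote
deletion and link. Recursions of this kind are used in topological
combinatorics to bound depth and connectivity; see~\cite{Jon08, Eng11}.
\def\mainText{Let $\Bbbk$ be any field and $\Delta$ a simplicial complex on
$V$, with Stanley-Reisner ideal $I$. Then $I$ is generated up to radical by
$n - \vd \Delta$ homogeneous polynomials. In particular, if $\Delta$ is
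vertex decomposable, pure or not, then $\ara I = \pd R/I = \bight I$.}
\begin{thm}
\label{thm:main}
\mainText
\end{thm}
Thus every pure vertex decomposable complex defines a set-theoretic complete
intersection. This applies to all matroid complexes~\cite{PB80} and to all
connected one-dimensional complexes. The bound is attained in other cases as
well, for example whenever $\depth R/I \leq 2$
(Corollary~\ref{thm:depthTwo}).

A graph is \emph{very well-covered} if it has no isolated vertices and its
edge ideal is unmixed of height $n/2$. Unmixed bipartite graphs without
isolated vertices are of this kind, so part~(a) of the next theorem contains
the equalities of~\cite{Kum09} and~\cite{BM16}. Each of (b) and (c) contains
the case of forests.
\def\edgeText{Let $G$ be a graph with edge ideal $I$. Then $\ara I = \pd
R/I$ in each of the following cases: \textup{(a)} $G$ is very well-covered;
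\textup{(b)} $G$ is bipartite and sequentially Cohen-Macaulay; \textup{(c)}
every induced cycle of $G$ has length $3$ or $5$, as happens when $G$ is
chordal.}
\begin{thm}
\label{thm:edge}
\edgeText
\end{thm}

Vertex decomposable complexes are shellable, and pure shellable complexes
are Cohen-Macaulay. In view of Yan's example, the natural question left by
Theorem~\ref{thm:main} is whether shellability suffices. We answer it for
all but finitely many complexes of each dimension.
\def\shellText{Let $\Bbbk$ be infinite and $\Delta$ a shellable complex on
$V$, pure or not, with Stanley-Reisner ideal $I$. If $n \geq 2 \dim R/I +
3$, then $\ara I = \pd R/I = \bight I$.}
\begin{thm}
\label{thm:shell}
\shellText
\end{thm}
We do not know whether the hypothesis on $n$ can be removed.

The closest predecessor of our method is the theorem of Barile and
N.~Terai~\cite[Theorem~1]{BT10}, in the form given to it by
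K.~Kimura~\cite[Section~5]{Kim09}. They use a determinant to pass from
$\del_\Delta(x)$ to $\Delta$ when $\lk_\Delta(x)$ is a simplex. The
essential case rests on the fact that the ideal of the deletion lies in the
ideal generated by all but one of the equations of the link. For a general
link there is no such containment. Our main new step,
Proposition~\ref{thm:subst}, changes the equations of the link so that the
containment holds at infinity, and this turns out to be enough.

Section~\ref{sec:SR} fixes notation and collects three lemmas. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:ara}, Theorem~\ref{thm:edge} in
Section~\ref{sec:edge} and Theorem~\ref{thm:shell} in
Section~\ref{sec:shell}.

\section{Stanley-Reisner Ideals}
\label{sec:SR}

We refer to~\cite{MS05} for monomial ideals and to~\cite{BW96, BW97} for
non-pure complexes. A simplicial complex $\Delta$ on $V$ always contains
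$\varnothing$. An element $x \in V$ is a \emph{vertex} if $\{x\} \in
\Delta$; we do not require this of every element. The Stanley-Reisner ideal
of $\Delta$ is $I_\Delta$. We write $\Z(\cdot)$ for the closed set of prime
ideals containing the given elements.

\begin{discussion}
\label{disc:split}
Let $x$ be a vertex of $\Delta$, and put $U = V \setminus \{x\}$ and $S =
\Bbbk[U]$. We regard $\del_\Delta(x) = \{F \in \Delta : x \notin F\}$ and
$\lk_\Delta(x) = \{F \in \del_\Delta(x) : F \cup \{x\} \in \Delta\}$ as
complexes on $U$. If $J$ and $K$ are their respective ideals in $S$, then
\[
J \subseteq K \qquad \text{and} \qquad I_\Delta = JR + xKR.
\]
The complex $\Delta$ is \emph{vertex decomposable} if it is a simplex, or if
it has a vertex $x$ such that $\del_\Delta(x)$ and $\lk_\Delta(x)$ are
vertex decomposable and each facet of $\del_\Delta(x)$ is a facet of
$\Delta$. In the latter case, if all facets of $\Delta$ have size at least
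$d$, then those of $\del_\Delta(x)$ have size at least $d$ and those of
$\lk_\Delta(x)$ have size at least $d-1$. By induction, $\vd \Delta \geq d$.
Hence $n - \vd \Delta \leq \bight I_\Delta$ for vertex decomposable
$\Delta$.
\hfill\qedsymbol
\end{discussion}

Let $c \geq 0$. A \emph{$c$-linear sequence} for a monomial ideal is a
sequence $m_1, \ldots, m_s$ of square-free monomials that generate it, not
necessarily minimally, such that each $(m_1, \ldots, m_{i-1}) : m_i$ is
generated by fewer than $c$ variables. The empty sequence is $c$-linear for
the zero ideal.

\begin{lemma}
\label{thm:linear}
If $d \leq \vd \Delta$, then $I_\Delta$ has an $(n-d)$-linear sequence.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. For a simplex, list the
variables outside it. Otherwise let $x$ attain the maximum that defines $\vd
\Delta$, and use the notation of Discussion~\ref{disc:split}. Then $K$ has
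an $(n-d)$-linear sequence $a_1, \ldots, a_p$ and $J$ has an
$(n-d-1)$-linear sequence $b_1, \ldots, b_q$. Since $b_i \in K$,
\[
\bigl(xKR + (b_1, \ldots, b_{i-1})\bigr) : b_i =
(x) + \bigl((b_1, \ldots, b_{i-1}) : b_i\bigr).
\]
So $xa_1, \ldots, xa_p, b_1, \ldots, b_q$ is an $(n-d)$-linear sequence for
$I_\Delta$.
\end{proof}

The next lemma is standard.

\begin{lemma}
\label{thm:general}
Let $\mathfrak a = (g_1, \ldots, g_c)$ be an ideal in a Noetherian ring.
After adding to each $g_i$ a suitable element of $(g_{i+1}, \ldots, g_c)$,
every prime that contains $g_1, \ldots, g_i$ but not $\mathfrak a$ has
height at least $i$, for all $i$.
\end{lemma}

\begin{proof}
Suppose that $g_1, \ldots, g_{i-1}$ have been modified. Consider the
finitely many minimal primes of $(g_1, \ldots, g_{i-1})$ that do not contain
$\mathfrak a$. None of them contains $(g_i, \ldots, g_c)$. By prime
avoidance for cosets~\cite[Theorem~124]{Kap74}, some element of $g_i +
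(g_{i+1}, \ldots, g_c)$ lies outside all of them. Take it as the new $g_i$.
\end{proof}

All our equations come from the following lemma. The use of Nakayama's lemma
in its proof is a well-known device of N.~Mohan Kumar~\cite{MK77}. It takes
the place of the determinant of~\cite{BT10, Kim09}.

\begin{lemma}
\label{thm:glue}
Let $x, y \in R$ with $x \neq 0$, let $P \subseteq R$ be an ideal, and let
$f_1, \ldots, f_{c-1} \in \sqrt{P + (x)}$. Suppose that $g_1, \ldots,
g_{c-1} \in P$ generate $P_x/P_x^2$. Then there exist $h_1, \ldots, h_c \in
R$ such that
\[
\Z(h_1, \ldots, h_c) = \Z(x, f_1, \ldots, f_{c-1}) \cup
\bigl(\Z(P, y) \setminus \Z(x)\bigr).
\]
If $x$ is a variable, $P$, $y$ and the $g_i$ are homogeneous, and the $f_i$
are homogeneous non-units, then the $h_i$ can be taken to be homogeneous.
\end{lemma}

\begin{proof}
For large $N$ there are $q_i \in P^2$ with $q_i \equiv f_i^N \pmod x$. For
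$i < c$, set $h_i = q_i + x^{l_i} g_i$, where $l_i \geq 1$. Let $H = (h_1,
\ldots, h_{c-1})R_x$. Then $P_x = H + P_x^2$, so there is $e \in P_x$ with
$(1-e)P_x \subseteq H$. Choose $l$ so large that
\[
h_c = x^l \bigl(e + (1-e)y\bigr)
\]
lies in $xR$. A prime containing $x$ contains all the $h_i$ exactly when it
contains all the $f_i$. A prime of $R_x$ containing all the $h_i$ cannot
contain $1-e$, since $h_c \equiv x^l$ modulo $1-e$. It therefore contains
$P_x$, hence $e$, hence $y$. Conversely, all the $h_i$ lie in $P_x + (y)$.
This proves the first assertion.

In the homogeneous case, take the $q_i$ homogeneous and choose $N$ and the
$l_i$ so that $h_1, \ldots, h_{c-1}$ are homogeneous. Replace $e$ by its
component of degree zero, and $y$ by $y/x^{\deg y}$. Then $h_c$ is
homogeneous too.
\end{proof}

\section{Arithmetic Rank}
\label{sec:ara}

Let $S = \Bbbk[U]$ be a polynomial ring in $r$ variables. For an ideal $Q$
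of $S$, not necessarily homogeneous, let $\tp Q$ be the ideal generated by
the top-degree forms of the non-zero elements of $Q$. Every non-zero form in
$\tp Q$ is itself the top-degree form of an element of $Q$. We need a
numerical test for membership in $\sqrt{\tp Q}$.

\begin{discussion}
\label{disc:delta}
For $a \in S$, let $\deg_Q a$ be the least degree of an element of $a + Q$,
with the convention that $\deg 0 = 0$. The sequence $\deg_Q a^j$ is
subadditive, so we may define
\[
\delta_Q(a) = \lim_{j \to \infty} \frac{\deg_Q a^j}{j}
= \inf_{j \geq 1} \frac{\deg_Q a^j}{j} \leq \deg a.
\]
We have
\[
\delta_Q(a^j) = j\delta_Q(a), \quad
\delta_Q(ab) \leq \delta_Q(a) + \delta_Q(b), \quad
\delta_Q(a \pm b) \leq \max\{\delta_Q(a), \delta_Q(b)\}.
\]
To see the last inequality, let $\lambda$ exceed its right side. There is a
constant $C$ such that $\deg_Q a^j$ and $\deg_Q b^j$ are at most $j\lambda +
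C$ for all $j$. The binomial theorem then gives $\deg_Q (a \pm b)^j \leq
j\lambda + 2C$.

Two further properties are immediate from the definition. A form $a$ of
positive degree lies in $\sqrt{\tp Q}$ if and only if $\delta_Q(a) < \deg
a$. If $\psi$ is a $\Bbbk$-algebra endomorphism of $S$ with $\deg \psi(u)
\leq W$ for all $u \in U$, then $\delta_{\psi(Q)S}(\psi(a)) \leq W
\delta_Q(a)$ for all $a$.
\hfill\qedsymbol
\end{discussion}

\begin{lemma}
\label{thm:step}
Let $J' \subseteq S$ be a square-free monomial ideal and $m \neq 1$ a
square-free monomial such that $J' : m = (U \setminus \tau)$ for some $\tau
\subseteq U$. Let $Q$ be an ideal with $J' \subseteq \sqrt{\tp Q}$ and $Q
\cap \Bbbk[\tau] \neq 0$. Then there is a finite $\Bbbk$-algebra
endomorphism $\psi$ of $S$ such that
\begin{enumerate}
\item[(a)] $\sqrt{\psi(K)S} = K$ for every square-free monomial ideal $K$
containing $m$;
\item[(b)] $J' + (m) \subseteq \sqrt{\tp (\psi(Q)S)}$.
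\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the support of $m$. Since $J'$ is radical and $m \notin J'$,
we have $\sigma \subseteq \tau$. Fix $0 \neq p \in Q \cap \Bbbk[\tau]$.
Choose $0 < \eta < 1$ such that $\delta_Q(b) \leq \deg b - \eta$ for each of
the finitely many square-free monomials $b \in J'$, and let $0 < \epsilon <
\eta/(4r^2)$. Choose rational numbers $\lambda_u \in (1, 1+\epsilon)$, for
$u \in U$, which give distinct weights to the monomials of $p$. Finally,
choose a positive integer $M$ such that each $w_u = M\lambda_u$ is an
integer multiple of $|\sigma|$, say $w_u = N_u|\sigma|$. Define
\[
\psi(u) =
\begin{cases}
u^M + m^{N_u}, & u \in \tau \setminus \sigma, \\
u^{w_u}, & \text{otherwise}.
\end{cases}
\]
The variables outside $\tau \setminus \sigma$ are integral over $\psi(S)$.
Hence so is $m$, and so are the remaining variables. Thus $\psi$ is finite.

(a): The element $\psi(m)$ is a monomial with support $\sigma$, so $m \in
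\sqrt{\psi(K)S}$. Modulo $m$, each $\psi(u)$ is a positive power of $u$.
Therefore $\sqrt{\psi(K)S} = \sqrt{\psi(K)S + (m)} = K$.

(b): Put $Q' = \psi(Q)S$ and $\delta' = \delta_{Q'}$. For $u \in \tau$, the
top-degree form of $\psi(u)$ is a monomial of degree $w_u$ in
$\Bbbk[\sigma]$. Since $p$ has just one monomial of largest weight, the
top-degree form of $\psi(p)$ is a non-zero scalar multiple of a monomial in
$\Bbbk[\sigma]$. Hence $m \in \sqrt{\tp Q'}$.

It remains to treat a square-free monomial $b \in J'$. For a monomial $\mu$,
write $\gap \mu = \deg \mu - \delta'(\mu)$. By Discussion~\ref{disc:delta},
$\gap \mu^j = j \gap \mu$, and $\gap \mu \leq \gap \mu'$ whenever $\mu$
divides $\mu'$. As $b \in J' : m$, some variable $z \notin \tau$ divides
$b$. Now $zm$ is a square-free monomial in $J'$, and $\psi(zm)$ is a
monomial. Therefore
\[
\gap \psi(zm) \geq M \deg(zm) - (1+\epsilon)M\bigl(\deg(zm) - \eta\bigr)
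\geq M(\eta - r\epsilon) \geq \frac{M\eta}{2}.
\]
For all $u, v \in U$ we have $2rN_v \geq 2w_v > 2M > w_u$. So $\psi(zm)$
divides $(\psi(z)m^{N_v})^{2r}$, and
\begin{equation}
\label{eqn:gap}
\gap\bigl(\psi(z)m^{N_v}\bigr) \geq \frac{M\eta}{4r}.
\end{equation}

Expand $\psi(b) = \prod_{u \mid b} \psi(u)$. Selecting the power of $u$ from
every factor gives a monomial $b_0$ with the same support as $b$ and of
degree at least $M \deg b$. Every other term is divisible by
$\psi(z)m^{N_v}$ for some $v$, and has degree at most $(1+\epsilon)M \deg
b$. By~\eqref{eqn:gap}, the value of $\delta'$ on each of these other terms
is at most
\[
\theta = (1+\epsilon)M \deg b - \frac{M\eta}{4r}.
\]
Also $\delta'(\psi(b)) \leq (1+\epsilon)M(\deg b - \eta) \leq \theta$. Hence
$\delta'(b_0) \leq \theta$. Since $\epsilon \deg b \leq r\epsilon <
\eta/(4r)$, we have $\theta < M \deg b \leq \deg b_0$. So $b_0$, and with it
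$b$, lies in $\sqrt{\tp Q'}$.
\end{proof}

Repeating the lemma moves the points at infinity of $\Z(Q)$ into $\Z(J)$,
one interval of non-faces at a time. The procedure is modelled on engulfing
in piecewise linear topology.

\begin{propn}
\label{thm:subst}
Let $J \subseteq K$ be proper square-free monomial ideals of $S$, and
suppose that $J$ has a $(c-1)$-linear sequence and that $\ara K \leq c$.
Then there exist $g_1, \ldots, g_c \in S$ such that
\[
\sqrt{(g_1, \ldots, g_c)} = K \qquad \text{and} \qquad
J \subseteq \sqrt{\tp (g_1, \ldots, g_{c-1})}.
\]
\end{propn}

\begin{proof}
Put $d = r - (c-1)$. Let $m_1, \ldots, m_s$ be a $(c-1)$-linear sequence for
$J$, and let $J_i = (m_1, \ldots, m_i)$. We show by induction on $i$ that
there are $g_1, \ldots, g_c$ generating $K$ up to radical such that $Q =
(g_1, \ldots, g_{c-1})$ satisfies $J_i \subseteq \sqrt{\tp Q}$ and
\begin{equation}
\label{eqn:dim}
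\dim S/\p \leq d \quad \text{for every prime $\p$ with $Q \subseteq \p$ and
$J \nsubseteq \p$}.
\end{equation}
For $i = 0$ this follows from Lemma~\ref{thm:general}, because a prime that
does not contain $J$ does not contain $K$.

Assume the assertion for $i-1$, and write $J_{i-1} : m_i = (U \setminus
\tau)$. Then $|\tau| > d$ and $m_i \in \Bbbk[\tau]$. Every minimal prime
$\p$ of $Q$ contains a non-zero element of $\Bbbk[\tau]$. Indeed, either
$\p$ contains $m_i$, or the variables in $\tau$ are algebraically dependent
modulo $\p$, by~\eqref{eqn:dim}. A power of the product of these elements
lies in $Q$. So Lemma~\ref{thm:step} applies to $J_{i-1}$, $m_i$ and $Q$,
and gives an endomorphism $\psi$.

The elements $\psi(g_1), \ldots, \psi(g_c)$ generate $K$ up to radical, and
$J_i \subseteq \sqrt{\tp(\psi(Q)S)}$. Let $\p$ be a prime containing
$\psi(Q)$ but not $J$. Then $\psi^{-1}(\p)$ contains $Q$. It does not
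contain $J$, since $\sqrt{\psi(J)S} = J$. As $\psi$ is finite, $\dim S/\p =
\dim S/\psi^{-1}(\p) \leq d$. Thus \eqref{eqn:dim} holds for $\psi(Q)S$.
\end{proof}

\begin{againMain}
\mainText
\end{againMain}

\begin{proof}
The second assertion follows from the first, \eqref{eqn:lower} and
Discussion~\ref{disc:split}. We prove the first by induction on the number
of vertices. It is clear for a simplex. Otherwise put $c = n - \vd \Delta$,
let $x$ attain the maximum that defines $\vd \Delta$, and take $U, S, J, K$
as in Discussion~\ref{disc:split}. By induction, $\ara K \leq c$ and $J =
\sqrt{(f_1, \ldots, f_{c-1})}$ for some forms $f_i$, which we allow to be
zero. By Lemma~\ref{thm:linear}, $J$ has a $(c-1)$-linear sequence. Choose
$g_1, \ldots, g_c$ as in Proposition~\ref{thm:subst}, and put $Q = (g_1,
\ldots, g_{c-1})$.

Let $\tilde g_i \in R$ and $P \subseteq R$ be the homogenizations of $g_i$
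and of $Q$ with respect to $x$. Then $P + (x) = (\tp Q)R + (x)$, so $f_i \in
\sqrt{P + (x)}$. Moreover, $P_x$ is generated by $\tilde g_1, \ldots, \tilde
g_{c-1}$. The automorphism of $R_x$ that fixes $x$ and sends each $u \in U$
to $u/x$ preserves $KR_x$ and takes $g_i$ to a unit multiple of $\tilde
g_i$. Hence $P_x + (\tilde g_c)$ has radical $KR_x$. Now
Lemma~\ref{thm:glue}, with $y = \tilde g_c$, gives $c$ forms whose zero set
is
\[
\Z(x, J) \cup \bigl(\Z(K) \setminus \Z(x)\bigr) = \Z(JR + xKR) = \Z(I).
\qedhere
\]
\end{proof}

\begin{cor}
\label{thm:depthTwo}
If $I$ is a proper square-free monomial ideal with $\depth R/I \leq 2$, then
$\ara I = \pd R/I$. In particular, every connected union of coordinate lines
in projective space is a set-theoretic complete intersection.
\end{cor}

\begin{proof}
An immediate induction shows that $\vd \Delta \geq 1$ if $\Delta$ has a
vertex. We claim that $\vd \Delta \geq 2$ if $\Delta$ is connected and has
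at least two vertices. This is clear for a simplex. Otherwise $\Delta$ has
at least three vertices. If $x$ is a leaf of a spanning tree, then
$\del_\Delta(x)$ is connected and $\lk_\Delta(x)$ has a vertex, so the claim
follows by induction.

Write $I = I_\Delta$. If the depth is $1$, then $\Delta$ has a vertex. If it
is $2$, then $\Delta$ is connected and has at least two vertices. So $\vd
\Delta \geq \depth R/I$ in all cases. Apply Theorem~\ref{thm:main},
\eqref{eqn:lower} and the Auslander-Buchsbaum formula.
\end{proof}

\section{Edge Ideals}
\label{sec:edge}

Let $G$ be a simple graph on $V$, possibly with isolated vertices. Its edge
ideal $I$ is the Stanley-Reisner ideal of the complex $\Delta_G$ of
independent sets. We abbreviate $\pd R/I$ to $\pd G$. Let $N(v)$ be the set
of neighbours of $v$, and $N[v] = N(v) \cup \{v\}$. The deletion and the
link of $v$ in $\Delta_G$ are $\Delta_{G - v}$ and $\Delta_{G - N[v]}$. We
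will use Hochster's formula~\cite[Corollary~5.12]{MS05},
\[
\beta_{l,\sigma}(R/I) =
\dim_\Bbbk \widetilde H_{|\sigma|-l-1}(\Delta_G|_\sigma; \Bbbk),
\]
and the inequality $\pd R/(I:v) \leq \pd R/I$ \cite[Lemma~2.2]{Kum09}, which
reads
\begin{equation}
\label{eqn:colon}
|N(v)| + \pd (G - N[v]) \leq \pd G.
\end{equation}

Call an edge $xy$ \emph{transitive} if every neighbour of $x$ is adjacent to
every neighbour of $y$. This is the property used by
O.~Favaron~\cite{Fav82} to characterize very well-covered graphs.

\begin{propn}
\label{thm:transitive}
If every non-isolated vertex of $G$ lies on a transitive edge, then $\vd
\Delta_G \geq n - \pd G$. Consequently $\ara I = \pd R/I$.
\end{propn}

\begin{proof}
The second assertion follows from the first, Theorem~\ref{thm:main}
and~\eqref{eqn:lower}. We prove the first by induction on $n$, and may
assume that $G$ has an edge. Let $y$ be a vertex of least positive degree,
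and let $xy$ be a transitive edge.

We claim that $N(z) = N(x)$ for all $z \in N(y)$. Transitivity of $xy$ gives
$N(x) \subseteq N(z)$. Let $zz'$ be a transitive edge. Since $y \in N(z)$,
we have $N(z') \subseteq N(y)$, and equality holds by the choice of $y$.
Hence $x \in N(z')$, which gives $N(z) \subseteq N(x)$.

Next, $G - N[v]$ satisfies the hypothesis for every $v$. For, let $u \notin
N[v]$ lie on a transitive edge $uu'$ with $u' \in N[v]$. Then $v$ is a
neighbour of $u'$, so $N(u) \subseteq N(v)$ and $u$ is isolated in $G -
N[v]$. The graph $G - x$ also satisfies the hypothesis. If $N(y) = \{x\}$,
it consists of $G - N[y]$ and the isolated vertex $y$. Otherwise there is $z
\in N(y) \setminus \{x\}$, and by the claim a transitive edge $ux$ can be
replaced by $uz$.

Put $l = \pd (G-x)$. We show that $l + 1 \leq \pd G$. Choose $\sigma
\subseteq V \setminus \{x\}$ with $\beta_{l,\sigma}(R/I) \neq 0$. Suppose
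that $\sigma$ contains some $z \in N(y)$. Then the link of $x$ in
$\Delta_G|_{\sigma \cup \{x\}}$ is a cone with apex $z$. So
$\Delta_G|_{\sigma \cup \{x\}}$ and $\Delta_G|_\sigma$ have the same
homology, and $\beta_{l+1, \sigma \cup \{x\}}(R/I) \neq 0$. Suppose instead
that $\sigma \cap N(y) = \varnothing$. Then $y \notin \sigma$, since
$\Delta_G|_\sigma$ is not a cone. Hence $l \leq \pd (G - N[y]) \leq \pd G -
1$, by~\eqref{eqn:colon}.

The induction hypothesis and~\eqref{eqn:colon} now give
\begin{align*}
\vd \Delta_{G-x} & \geq n - 1 - l \geq n - \pd G, \\
1 + \vd \Delta_{G-N[x]} & \geq n - |N(x)| - \pd (G - N[x]) \geq n - \pd G.
\qedhere
\end{align*}
\end{proof}

\begin{againEdge}
\edgeText
\end{againEdge}

\begin{proof}
(a): The graph $G$ has a perfect matching~\cite{Fav82}. Each maximal
independent set has $n/2$ elements, so it contains one end of each edge $xy$
of the matching. If some $u \in N(x)$ and $v \in N(y)$ were equal or
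non-adjacent, a maximal independent set containing $u$ and $v$ would contain
neither $x$ nor $y$. So the edges of the matching are transitive, and
Proposition~\ref{thm:transitive} applies.

(b), (c): The complex $\Delta_G$ is vertex decomposable, by theorems of
A.~Van Tuyl~\cite{VT09} and R.~Woodroofe~\cite{Woo09} respectively. Apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Shellable Complexes}
\label{sec:shell}

In this section $\Bbbk$ is infinite. We add one facet at a time, again by
Lemma~\ref{thm:glue}. The element $x$ of that lemma is no longer a variable
and has to be constructed along with $P$. The resulting equations need not
be homogeneous.

\begin{discussion}
\label{disc:shell}
A \emph{shelling} is an ordering $F_1, \ldots, F_s$ of the facets with the
following property: for each $i$ there is a \emph{restriction} $\rho_i
\subseteq F_i$ such that a subset of $F_i$ lies in no earlier facet exactly
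when it contains $\rho_i$. A shellable complex has a shelling in which the
sizes of the facets do not increase, and its skeleta are
shellable~\cite[Section~2]{BW96}.

Let $\Delta$ be shellable with at least two facets. Put $D = \dim
R/I_\Delta$, and assume that $n \geq 2D+3$. Take a shelling with
non-increasing sizes. Let $F$ be its last facet, $\rho \neq \varnothing$ the
restriction of $F$, and $\Delta'$ the complex generated by the other facets.
Put $d = |F|$ and $m = \prod_{u \in \rho} u$. In $\Aff^n = \Spec R$, let $Y
= \Z(I_{\Delta'})$ and $L = \Z(V \setminus F)$. Then $\Z(I_\Delta) = Y \cup
L$ and $L \cap Y = L \cap \Z(m)$. Let $\Gamma$ consist of the faces of
$\Delta'$ of size at most $d$. It is shellable, and all its facets have size
$d$. Finally, let $t$ be a new variable and put $T = \Bbbk[F, t]_m$.
\hfill\qedsymbol
\end{discussion}

\begin{lemma}
\label{thm:boundary}
There exist a finitely generated $\Bbbk$-algebra $A$ with $\Bbbk[F,t]
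\subseteq A \subseteq \Bbbk[F] + tT$ and elements $a_v \in A$, for $v \in
V$, such that
\begin{enumerate}
\item[(a)] modulo $tT$, we have $a_v \equiv v$ for $v \in F$ and $a_v \equiv
0$ for $v \notin F$;
\item[(b)] the morphism $\Spec A/mA \to \Aff^n$ given by the $a_v$ is
finite, and its image lies in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_1, \ldots, G_s$ be a shelling of $\Gamma$, with restrictions $\rho_1,
\ldots, \rho_s$. For $0 \leq i \leq s$, define a complex on $V \cup \{t\}$
by
\[
\Sigma_i = \Gamma \cup \bigl\{H \cup \{t\} : H \subsetneq G_j
\ \text{for some}\ j \leq i\bigr\}.
\]
Set $a_t = t$ throughout, and write $a^H = \prod_{v \in H} a_v$. The
\emph{support} of a prime $\q$ is $\{v \in V \cup \{t\} : a_v \notin \q\}$.
By descending induction on $i$, we find $A$ and the $a_v$ satisfying (a)
such that $A/mA$ is integral over $\Bbbk[a_v : v \in V \cup \{t\}]$ and
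every prime containing $m$ has its support in $\Sigma_i$. The case $i = 0$
proves the lemma, since $t$ is then nilpotent modulo $m$.

For $i = s$, take $A = \Bbbk[F,t]$, with $a_v = v$ for $v \in F$ and $a_v =
0$ for $v \in V \setminus F$. This works because $F \setminus \{u\}$ is a
face of $\Gamma$ of size $d-1$ for each $u \in \rho$.

Assume that we have $A$ and the $a_v$ for some $i \geq 1$. Put $\sigma =
\rho_i \cup \{t\}$ and $\tau = G_i \cup \{t\}$. All proper subsets of $\tau$
are in $\Sigma_i$, and the faces of $\Sigma_i$ that do not contain $\sigma$
are in $\Sigma_{i-1}$. The sets $\tau$ and $\sigma \cup \{z\}$, for $z
\notin \tau$, are not in $\Sigma_i$. Hence there is $N \geq 1$ such that
$(a^\tau)^N$ and all the $(a^\sigma a_z)^N$ lie in $m^2A$. Put
\[
b = \frac{(a^\sigma)^N}{m} \in tT, \qquad A' = A[b], \qquad
a'_v =
\begin{cases}
a_v + b, & v \in \tau \setminus \sigma, \\
a_v, & \text{otherwise}.
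\end{cases}
\]
Condition (a) is preserved. The ideal $mA'$ contains
\[
(a^\sigma)^N, \qquad b\,a_z^N \quad (z \notin \tau), \qquad
b \prod_{v \in \tau \setminus \sigma} (a'_v - b)^N.
\]
The last element is, up to sign, a monic polynomial in $b$. So, modulo $m$,
the element $b$ is integral over the algebra generated by the $a'_v$. Hence
so are the $a_v$, and so is $A'/mA'$.

Let $\q$ be a prime of $A'$ containing $m$, and consider its support with
respect to the $a'_v$. It does not contain $\sigma$. If $b \in \q$, it
equals the support of $\q \cap A$ with respect to the $a_v$. If $b \notin
\q$, it is a proper subset of $\tau$. In both cases it lies in $\Sigma_i$,
and therefore in $\Sigma_{i-1}$.
\end{proof}

Note that $A_m = T$, so $\Spec T$ is the complement of $\Z(m)$ in $\Spec A$.
It is smooth of dimension $d+1$. Let $X = \Spec T/tT$.

\begin{lemma}
\label{thm:embed}
There is a finite morphism $\phi : \Spec A \to \Aff^n$ such that
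$\phi^{-1}(Y) = \Z(m)$, the induced map $\Spec T \to \Aff^n \setminus Y$ is
a closed immersion, and $\phi(X) = L \setminus Y$.
\end{lemma}

\begin{proof}
In $\Spec A$ we have $\Z(mt) = \Z(m) \cup \Z(A \cap tT)$, and $A/(A \cap tT)
= \Bbbk[F]$. So $A/mtA$ is integral over $\Bbbk[a_v : v \in V]$, by
Lemma~\ref{thm:boundary}. Let $y_1, \ldots, y_l$ generate the algebra $A$.
Choose monic polynomials $p_j$ over $\Bbbk[a_v : v \in V]$ with $p_j(y_j)
\in mtA$. Let $z_1, \ldots, z_e$ be the list consisting of $mt$, the $mty_j$
and the $p_j(y_j)$. Then
\[
\Phi = (a, z) : \Spec A \longrightarrow \Aff^n \times \Aff^e
\]
is finite. The $z_j$ vanish simultaneously exactly on $\Z(mt)$, and $\Phi$
is an immersion off that set. On $X$, it is an isomorphism onto $(L
\setminus Y) \times \{0\}$. It follows that $\Phi^{-1}(Y \times \{0\}) =
\Z(m)$ and that $\Phi$ is injective on the geometric points of $\Spec T$.
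Its differential is injective on $\Spec T$ too: at a point of $X$, a tangent
vector killed by the differential of $mt$ is tangent to $X$.

The closed set $E = \Phi(\Spec A) \cup (Y \times \{0\})$ has dimension at
most $D+1$. Over $\bar\Bbbk$, let $C$ be the smallest closed cone containing
the differences of points of $E$, the images of the tangent spaces of $\Spec
T$, and the cone over the points at infinity of $E$. Then $\dim C \leq
2(D+1)+1 \leq n$. For a general $n \times e$ matrix $M$ over the infinite
field $\Bbbk$, the kernel of $\pi(p,z) = p + Mz$ is a general subspace of
codimension $n$, so it meets $C$ only at the origin. Hence $\pi$ is finite
on $E$ and injective on its geometric points, and $\phi = \pi \circ \Phi$
has injective differential on $\Spec T$.

Since $\pi$ is the identity on $\Aff^n \times \{0\}$, we get $\phi^{-1}(Y) =
\Z(m)$ and $\phi(X) = L \setminus Y$. The map $\Spec T \to \Aff^n \setminus
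Y$ is finite, unramified and injective on geometric points. It is therefore
a closed immersion.
\end{proof}

\begin{againShell}
\shellText
\end{againShell}

\begin{proof}
We use induction on the number of facets, the case of one facet being clear.
Take the notation of Discussion~\ref{disc:shell} and
Lemma~\ref{thm:embed}. Put $I' = I_{\Delta'}$ and $c = n - d = \bight I$.
By~\eqref{eqn:lower}, it suffices to define $Y \cup L$ by $c$ equations.
Since $\bight I' \leq c$, the induction hypothesis gives $I' = \sqrt{(f_1,
\ldots, f_c)}$ for some $f_i \in R$. Note that $c - 1 \geq d + 2$.

Let $P$ be the kernel of $\phi^* : R \to A$, and let $B = R/P \subseteq A$.
Then $\dim B = d+1$. By Lemma~\ref{thm:embed}, the finite $R$-module $A/B$
is supported in $Y$. So $(I')^j A \subseteq I'B$ for large $j$. As $m \in
\sqrt{I'A}$, all large powers of $m$ lie in $I'B$.

Apply Lemma~\ref{thm:general} to $(f_1, \ldots, f_c)B$, and lift the
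modifications to $R$. Since $c - 1 > \dim B$, we may then assume that $(f_1,
\ldots, f_{c-1})B$ and $I'B$ have the same radical. For large $N$, both
$m^N$ and $\phi^*(f_c)^N$ lie in $(f_1, \ldots, f_{c-1})B$. Hence there is
\[
x \in f_c^N + (f_1, \ldots, f_{c-1})R \qquad \text{with} \qquad
\phi^*(x) = m^N.
\]
Thus $\Z(x, f_1, \ldots, f_{c-1}) = Y$. Moreover $\Z(P,x) = \phi(\Z(m))
\subseteq Y$, so $f_i \in \sqrt{P+(x)}$. Since $x \in I'$, we have $R_x/P_x
= A_m = T$.

The ring $T$ is smooth, and its module of differentials is free of rank
$d+1$. The conormal sequence therefore shows that $P_x/P_x^2$ is a stably
free $T$-module of rank $n - d - 1 = c-1$. By the cancellation theorem of
H.~Bass~\cite{Bas64}, a stably free module over a Noetherian ring is free if
its rank exceeds the dimension of the ring. So $P_x/P_x^2$ is generated by
$c-1$ elements, which we may take in $P$.

Finally, choose $y \in R$ such that $\phi^*(y)$ is $t$ times a power of $m$.
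Then $\Z(P,y) \setminus \Z(x) = \phi(X) = L \setminus Y$. By
Lemma~\ref{thm:glue}, $Y \cup L$ is defined by $c$ equations.
\end{proof}

\begin{remark}
The hypothesis on $n$ was used for the projection in Lemma~\ref{thm:embed}
and for the inequality $c - 1 > d+1$. It can always be met by adding new
variables both to $V$ and to the ideal, which does not change $R/I$. Hence,
over an infinite field, the subspace arrangement of \emph{every} pure
shellable complex becomes a set-theoretic complete intersection after a
linear embedding in a larger affine space.
\end{remark}

\end{document}
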